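\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\wrt}{wr}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\ECH}{ECH}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[The degree--genus formula and dynamical convexity]{The degree--genus
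formula for\\dynamically convex Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the classification of positive global surfaces of section from
the Hopf flow to all dynamically convex Reeb flows on the $3$-sphere.
Sections of genus $g$ with $d$ boundary components occur precisely for
$g\geq (d-1)(d-2)/2$. Their isotopy class is independent of the section and
of the flow precisely when $g$ exceeds this bound by at most one, or
$(g,d)=(2,1)$. We also show that a periodic orbit of genus $g\geq 2$ links
some unknotted periodic orbit at most $g$ times.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a vector field without zeros on $S^3$. A compact embedded surface
$\Sigma\subset S^3$ is called a \emph{global surface of section} when
\begin{enumerate}
\item[(i)] each component of $\partial\Sigma$ is a periodic orbit;
\item[(ii)] $X$ is nowhere tangent to $\Int(\Sigma)$;
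\item[(iii)] each trajectory in $S^3\setminus\partial\Sigma$ hits $\Sigma$
at some positive and at some negative time.
\end{enumerate}
The vector field co-orients $\Sigma$. If the resulting orientation of
$\partial\Sigma$ is that of the flow, we speak of a \emph{positive section}.

Albers, Geiges and Zehmisch \cite[Theorem~4.1]{agz} classified the positive
sections of the Hopf flow. Up to isotopy there is exactly one that meets the
general fibre $d$ times. It has $d$ boundary components and genus
$(d-1)(d-2)/2$, which gives a proof of the degree--genus formula for plane
curves. Albach and Geiges~\cite{ag} extended the classification to Seifert
fibrations. In both cases the arguments rest on all orbits being closed.

The Hopf flow is the simplest dynamically convex Reeb flow. This class
contains the flows on all strictly convex energy levels in $\R^4$, and its
members may well be chaotic. Here a good deal is known about the
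\emph{existence} of sections. Hofer, Wysocki and Zehnder~\cite{hwz98} found
disc-like ones, and Hryniewicz~\cite{hry} determined the orbits that bound
them. Hryniewicz, Salom\~ao and Siefring~\cite{hss22} showed that any link of
such orbits bounds a section, and in~\cite{hss25} they gave transverse knot
types that cannot occur as orbits. Recently, Hryniewicz and
Salom\~ao~\cite{hs} proved that every link of periodic orbits bounds a
positive section.

This leads one to ask how much of the \emph{classification} in~\cite{agz}
holds for all these flows at once. For a surface of genus $g$ with $d$
boundary components we call
\begin{equation}
\label{eqn:excess}
e=g-\frac{1}{2}(d-1)(d-2)
\end{equation}
its \emph{excess}. The inequality $e\geq 0$ for positive sections follows
quickly from~\cite{hs}. Our first main result, Theorem~\ref{thm:main},
settles existence and uniqueness for every pair $(g,d)$. All pairs with
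$e\geq 0$ occur, and $(g,d)$ determines the section up to isotopy in $S^3$
if and only if
\[ e\in\{0,1\}\;\;\;\text{or}\;\;\;(g,d)=(2,1).\]
In particular, for any dynamically convex flow, a positive section of genus
$(d-1)(d-2)/2$ with $d$ boundary components is isotopic to the $d$-section of
the Hopf flow. No non-degeneracy is assumed. The main step,
Theorem~\ref{thm:link}, does not even require a Reeb flow.

The second main result, Theorem~\ref{thm:degree}, concerns the other meaning
of the degree in~\cite{agz}, the number of intersections with an orbit.
A positive section with connected boundary and genus $g\geq 2$ meets some
unknotted periodic orbit in at most $g$ points. This is what accounts for the
exceptional pair $(2,1)$. The bound is optimal for $g=2,3,4$. For large $g$
we expect the optimal bound to be $2\sqrt{g}$, but we have not been able to
prove this; see Remark~\ref{rem:open}.

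The paper is arranged as follows. In Section~\ref{section:convex} we compute
the excess from the boundary link and construct examples.
Section~\ref{section:fixed} contains a forcing result for fixed points in the
punctured plane, which we apply to links of unknotted orbits in
Section~\ref{section:unknots}. The classification is completed in
Section~\ref{section:classification}. The proof of Theorem~\ref{thm:degree},
which uses embedded contact homology, is deferred to
Section~\ref{section:ech}.

\section{Dynamically convex Reeb flows}
\label{section:convex}
Let $\lambda$ be a positive contact form on $S^3$ and $\xi=\ker\lambda$. For
a periodic Reeb orbit $\gamma$ we write $\rot(\gamma)$ for the rotation number
of the linearised flow over one period, counted in full turns relative to a
global frame of~$\xi$. The form is \emph{dynamically convex} if
$\rot(\gamma)>1$ for all $\gamma$. Equivalently, all Conley--Zehnder indices
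satisfy $\CZ(\gamma)\geq 3$, see~\cite{hhr}. In that case $\xi$ is
tight~\cite{hwz99}, and hence isotopic to the standard contact
structure~\cite{eli}.

Unless stated otherwise, orbits are simply covered and oriented by the flow.
Isotopy means ambient isotopy in~$S^3$. We write $g(K)$ for the genus of a
knot and $\slk$ for the self-linking number of a transverse link.

\subsection{The excess}
We shall use the following result of Hryniewicz and Salom\~ao.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{hs}}]
\label{thm:hs}
In a dynamically convex Reeb flow on~$S^3$, distinct periodic orbits have
positive linking number, and each periodic orbit $K$ is a fibred knot with
$\slk(K)=2g(K)-1$. Every non-empty finite link of periodic orbits is the
binding of an open book whose pages are positive sections.
\end{thm}

\begin{lem}
\label{lem:excess}
Let $\Sigma$ be a positive section of a dynamically convex Reeb flow with
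boundary $L=L_1\cup\ldots\cup L_d$. Then $\Sigma$ is connected, its isotopy
class is determined by that of the oriented link~$L$, and its excess is
\begin{equation}
\label{eqn:formula}
e=\sum_i g(L_i)+\sum_{i<j}\bigl(\lk(L_i,L_j)-1\bigr).
\end{equation}
All summands in (\ref{eqn:formula}) are non-negative.
\end{lem}

\begin{proof}
The flow identifies $S^3\setminus L$ with the mapping torus of the return map
of $\Int(\Sigma)$. The fibre represents the primitive class
$\lk(\,\cdot\,,L)$, so $\Sigma$ is connected and $\pi_1$-injective. Such a
Seifert surface of a fibred link is unique up to isotopy~\cite[\S4]{en}.
Thus $\Sigma$ is isotopic to the page of the open book in
Theorem~\ref{thm:hs}. That open book supports~$\xi$, whence
$\slk(L)=-\chi(\Sigma)$, cf.~\cite{evhm}. This reads
\[ 2g-2+d=\sum_i\bigl(2g(L_i)-1\bigr)+2\sum_{i<j}\lk(L_i,L_j),\]
which rearranges to (\ref{eqn:formula}). The last claim is part of
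Theorem~\ref{thm:hs}.
\end{proof}

An unknotted orbit $\gamma$ binds an open book with disc-like pages
transverse to the flow. Any other periodic orbit $K$ is therefore a closed
braid with axis $\gamma$ on $\lk(K,\gamma)$ strands. In particular,
\begin{equation}
\label{eqn:knotted}
\lk(K,\gamma)\geq 2\;\;\;\text{if $K$ is knotted.}
\end{equation}
If $\wrt(K)$ denotes the exponent sum of this braid, we have Bennequin's
formula~\cite{ben}
\begin{equation}
\label{eqn:bennequin}
\slk(K)=\wrt(K)-\lk(K,\gamma).
\end{equation}
Indeed, on $S^3\setminus\gamma$ the flow identifies $\xi$ with the tangent
planes of the pages. The writhe is the self-linking number in the constant
frame of the pages, and that frame makes one positive turn relative to a
global frame along a meridian of~$\gamma$.

\subsection{Examples of positive sections}
By Theorem~\ref{thm:hs}, to produce positive sections it suffices to produce
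links of periodic orbits.

\subsubsection{Toric flows}
\label{subsubsection:toric}
Let $\Gamma$ be a smooth arc in the closed first quadrant of $\R^2$ that joins
the two positive half-axes, and whose outward normal has two positive
components everywhere. The standard Liouville form induces a contact form on
\[ \bigl\{(z_1,z_2)\in\C^2\co(\pi|z_1|^2,\pi|z_2|^2)\in\Gamma\bigr\}
\cong S^3.\]
The circles $C_i=\{z_i=0\}$ are periodic orbits. Over a point of $\Gamma$
whose normal is a multiple of $(p,q)$, with $p,q$ coprime, lies a torus
foliated by $(p,q)$-torus knots~$K_{p,q}$. There are no other periodic orbits.
Since $\rot(C_i)>1$ and $\rot(K_{p,q})=p+q$, the flow is dynamically convex,
cf.~\cite{ghr}. We have $g(K_{p,q})=(p-1)(q-1)/2$ and
\[ \lk(K_{p,q},C_1)=p,\;\;\;\lk(K_{p,q},C_2)=q,\;\;\;
\lk(K_{p,q},K_{p',q'})=pq'.\]
In the last formula the torus of $K_{p,q}$ is either equal to that of
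$K_{p',q'}$ or closer to~$C_2$. Any finite sequence of positive normals can be
prescribed along~$\Gamma$.

\begin{defn}
\label{defn:model}
For $d\geq 2$ and $k\geq 1$, let $L(d;k)$ be the link formed by $C_2$, one
orbit $K_{1,k}$, and $d-2$ orbits $K_{1,1}$, in this order along~$\Gamma$.
\end{defn}

This is the link of the plane curve singularity
\[ z_2(z_2-z_1^k)\prod_{j=2}^{d-1}(z_2-jz_1)=0.\]
Its components are unknots. One pair has linking number~$k$, and all other
pairs have linking number one, so the excess is $k-1$. The link $L(d;1)$ is
isotopic to a union of $d$ Hopf fibres.

\subsubsection{Cables of the trefoil}
\label{subsubsection:cables}
Let $p\geq 2$ and $q>2p$ be coprime. We realise the $(p,q)$-cable of the
right-handed trefoil as an orbit, using a local twist in the spirit
of~\cite{abhs}.

Start with the toric flow whose normal is constant equal to a multiple of
$(2,3)$. This is a circle action. Its two exceptional orbits have rotation
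numbers $5/2$ and~$5/3$. The regular orbits are trefoils with rotation
number~$5$ and mutual linking number~$6$. Near one of them the contact form is
a constant multiple of $\rmd\theta+s\,\rmd\varphi$, where
$\theta,\varphi\in\R/\Z$, and $(s,\varphi)$ are symplectic polar coordinates
on a disc $\{s<\varepsilon\}$. Replace this expression by
\[ \bigl(1+u(s)\bigr)\,\rmd\theta+s\,\rmd\varphi.\]
Here $u$ vanishes near $s=\varepsilon$, and $-u'$ is a monotone function equal
to $\kappa:=q/p-6$ near $s=0$. For small $\varepsilon$ this is a contact form,
with Reeb direction $\partial_\theta-u'(s)\partial_\varphi$. The orbits with
$-u'=\kappa$ and $s>0$ are the desired cables.

The flow stays transverse to the discs $\{\theta=\mathrm{const.}\}$ during the
modification. Hence the coordinate frame of these discs still makes five turns
per period of $\theta$ relative to a global frame. In the frame
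$(\partial_s,\partial_\varphi)$ the linearised flow is a shear. So an orbit
with $a$ turns in $\theta$ and $b$ turns in $\varphi$ has rotation number
$5a+b$, and the core has rotation number $5+\kappa$. Since $\kappa>-4$ and
$b/a$ lies between $0$ and~$\kappa$, all these numbers exceed~$1$. The flow is
therefore dynamically convex.

By Schubert's theorems~\cite{sch53,sch54}, the cable has genus
$p+(p-1)(q-1)/2$ and bridge number at least~$2p$. Being a satellite, it is not
a torus knot.

\section{Fixed points in the punctured plane}
\label{section:fixed}
Let $P=\R^2\setminus\{x_1,\ldots,x_n\}$, and let $f_t$, $t\in[0,1]$, be an
isotopy of $P$ from the identity to a map~$f$. The \emph{track} of a fixed
point $y$ of $f$ is the loop $t\mapsto f_t(y)$. We write $w(y)\in\Z^n$ for its
winding numbers about the~$x_i$. A loop is \emph{peripheral} if it is freely
homotopic to a non-zero multiple of a small circle about one of the~$x_i$.

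\subsection{Splitting a track}
That self-intersections of trajectories force further orbits is a familiar
principle; see Le Calvez--Tal~\cite{lct} and Chor--Meiwes~\cite{cm}. We need a
version that yields fixed points of $f$ itself, with prescribed tracks and
without hypotheses at the punctures.

\begin{lem}
\label{lem:split}
Suppose the track of $y$ is neither contractible nor freely homotopic to a
multiple of a simple closed curve. Then $f$ has fixed points $y',y''\in P$
with non-contractible tracks such that
\begin{enumerate}
\item[(a)] $w(y')+w(y'')=w(y)$;
\item[(b)] the track of $y'$ is freely homotopic to a simple closed curve;
\item[(c)] if both tracks are peripheral, one winds positively and the other
negatively about its puncture.
\end{enumerate}
\end{lem}

\begin{proof}
The hypothesis forces $n\geq 2$. Choose a complete hyperbolic metric of finite
area and write $P=\D/G$, with $\D\subset\C$ the open unit disc. Lift $f_t$ to
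an isotopy $\tf_t$ with $\tf_0=\mathrm{id}$. It commutes with~$G$. Extend it
to $t\in\R$ by $\tf_{t+1}=\tf_t\circ\tf_1$.

\vspace{1mm}

(i) \emph{The isotopy extends continuously to $\oD$ by the identity on
$\partial\D$.} Any $\zeta\in\partial\D$ has arbitrarily small neighbourhoods
$H$ cut off by the axis of a hyperbolic element of~$G$. For $t$ in a compact
interval, $\tf_t$ moves the points of this axis by a bounded hyperbolic
distance. So $\tf_t(H\cap\D)$ stays within bounded distance of~$H$. If
$z\rightarrow\zeta$, then $\tf_t(z)$ leaves every compact subset of~$\D$, so it
can only accumulate on $\overline{H}\cap\partial\D$. The same applies
to~$\tf_t^{-1}$.

\vspace{1mm}

(ii) Let $\tilde{y}$ be a lift of~$y$, and define $a\in G$ by
$\tf_1(\tilde{y})=a\tilde{y}$. By hypothesis $a$ is hyperbolic. Parametrise its
axis at constant speed by $\beta\co\R\rightarrow\D$ with
$\beta(t+1)=a\beta(t)$, and let $a^{\pm}=\beta(\pm\infty)$. We make the
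following claim.

\emph{If $c\in G$ and the geodesics $\beta$ and $c\beta$ cross at
$\beta(t_2)=c\beta(t_1)$ with $0<t_2-t_1<1$, then $c^{-1}\tf_1$ has a fixed
point in~$\D$.}

As $G$ is discrete and $c$ does not preserve~$\beta$, it fixes neither
of~$a^\pm$. Moreover, $a^-$ and $a^+$ are joined by an arc
$I\subset\partial\D$ disjoint from $\Fix(c)$. For otherwise $\beta$ would cross
the axis of~$c$, and then $\beta$ and $c\beta$ would be disjoint.

Write $\var$ for the total change of argument along a path in
$\C\setminus\{0\}$, and set
\[ V_0(z)=c^{-1}z-z,\;\;\;V_1(z)=c^{-1}az-z.\]
The map
\[ [0,1]\times[-\infty,\infty]\longrightarrow\C,\;\;\;
(s,t)\longmapsto c^{-1}\beta(t+s)-\beta(t),\]
is constant for $t=-\infty$ and for $t=\infty$. Its only zero is
$(t_2-t_1,t_1)$, and this zero is transverse. For $s=0,1$ the map equals
$V_s\circ\beta$. Hence
\begin{equation}
\label{eqn:var}
\var(V_1\circ\beta)-\var(V_0\circ\beta)=\pm 2\pi.
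\end{equation}
Now $V_0$ has no zeros on the convex set $\oD\setminus\Fix(c)$, so
$\var(V_0\circ\beta)=\var(V_0|_I)$. Likewise, since $c\neq a$, the function
$V_1$ has no zeros on $\D\cup\{a^\pm\}$. The path $\eta(t)=\tf_t(\tilde{y})$
satisfies $\eta(t+1)=a\eta(t)$, so it runs from $a^-$ to~$a^+$. Therefore
$\var(V_1\circ\beta)=\var(V_1\circ\eta)$.

Suppose $c^{-1}\tf_1$ had no fixed point in~$\D$. The maps
$F_t=\tf_t\circ\tf_1\circ\tf_t^{-1}$ are $1$-periodic in~$t$, and $c^{-1}F_t$
is conjugate to $c^{-1}\tf_1$. By~(i), the function
\[ V(z,t)=c^{-1}F_t(z)-z\]
is continuous and without zeros on
$\bigl(\oD\setminus\Fix(c)\bigr)\times\R/\Z$, and it equals $V_0(z)$ for
$z\in\partial\D$. In particular, it has degree zero along the circle factor,
and so it has a continuous argument. From $F_t(\eta(t))=a\eta(t)$ we get
$V(\eta(t),t)=V_1(\eta(t))$. It follows that
\[ \var(V_1\circ\eta)=\arg V(a^+,0)-\arg V(a^-,0)=\var(V_0|_I).\]
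This contradicts (\ref{eqn:var}) and proves the claim.

\vspace{1mm}

(iii) Choose $t_1<t_2$ such that $\beta(t_1)$ and $\beta(t_2)$ project to the
same point of~$P$, with $t_2-t_1$ minimal. Then $\beta|_{[t_1,t_2]}$ projects
to a simple loop. As the closed geodesic is not a multiple of a simple one,
this is a transverse self-intersection, and $t_2-t_1<1$. Write
$\beta(t_2)=c\beta(t_1)$ and $c'=ac^{-1}$, so that
$\beta(t_1+1)=c'\beta(t_2)$. The claim applies to both $c$ and~$c'$. It gives
fixed points $y',y''$ of $f$ whose tracks represent these non-trivial
elements. This proves (a) and~(b).

For (c), let $v_1,v_2$ be the unit tangent vectors of the closed geodesic at
the times $t_1,t_2$. If $c$ is parabolic, we may take it to be a horizontal
translation of the upper half-plane. There one sees that the ray from the
double point to the corresponding cusp has direction $v_1-v_2$. So the first
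loop has its cusp on the left if and only if $(v_2,v_1)$ is a positive basis.
For the second loop the roles of $v_1$ and $v_2$ are exchanged.
\end{proof}

\subsection{Non-negative winding numbers}

\begin{prop}
\label{prop:track}
Suppose that all entries of $w(z)$ are non-negative for every fixed point
$z\in P$ of~$f$. Let $y$ be a fixed point that winds $m\geq 0$ times about
$x_n$ and zero times about the other~$x_i$. Then the track of $y$ is freely
homotopic to the $m$-fold multiple of a small positive circle about~$x_n$. In
particular, it is contractible if $m=0$.
\end{prop}

\begin{proof}
A non-contractible simple closed curve in $P$ has $w\neq 0$. So the assertion
is clear if the track is contractible or homotopic to a multiple of such a
curve. In the remaining case we take $y',y''$ from Lemma~\ref{lem:split} and
derive a contradiction by induction on~$m$.

For $m=0$ we have $w(y'')=-w(y')\neq 0$, so one of the two vectors has a
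negative entry, contrary to the hypothesis. For $m>0$, the vectors $w(y')$ and
$w(y'')$ are non-negative, and they are non-zero by the case $m=0$. So both
fixed points wind only about~$x_n$, and fewer than $m$ times. By induction both
tracks are peripheral and wind positively. This contradicts
Lemma~\ref{lem:split}\,(c).
\end{proof}

\section{Links of unknotted orbits}
\label{section:unknots}
A pure braid is far from being determined by its linking numbers. The next
theorem shows that this ambiguity can disappear when each strand bounds a
disc-like section.

\begin{thm}
\label{thm:link}
Let $L=L_1\cup\ldots\cup L_d$, $d\geq 2$, be a link of periodic orbits of any
smooth non-singular flow on~$S^3$. Suppose each $L_i$ is the binding of an open
book whose pages are disc-like positive sections. Let $k=\lk(L_{d-1},L_d)$, and
assume that all other pairs have linking number one. If $d\geq 3$ or $k=1$,
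then $L$ is isotopic to $L(d;k)$.
\end{thm}

\begin{proof}
Use the open book of $L_1$ to identify $S^3\setminus L_1$ with
$\R^2\times\R/\Z$, such that the pages are the planes $\R^2\times\{t\}$ and the
circles $\{x\}\times\R/\Z$ are pairwise unlinked. After a change of time, the
flow is given by an isotopy of~$\R^2$. Compose it with the rotation through the
angle $-2\pi t$, and call the result~$f_t$.

The fixed points of $f_1$ correspond to the periodic orbits that link $L_1$
once. For two such orbits $K,K'$, the corresponding points wind
$\lk(K,K')-1$ times about each other under~$f_t$. Let $x_2,\ldots,x_d$ be the
fixed points corresponding to $L_2,\ldots,L_d$, and let $b$ be the pure braid
they trace out. Then $L$ consists of the closure of $\Delta^2b$ and its axis,
where $\Delta^2$ is the full twist. Since $L_i$ bounds a positive section, it
links every other periodic orbit at least once. Hence \emph{every other fixed
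point of $f_1$ winds non-negatively about~$x_i$}.

For $d=2$ the braid has one strand, and $L$ is the positive Hopf link. Let
$d\geq 3$, and suppose that the strands $x_2,\ldots,x_j$ form a trivial braid
for some $j<d$; this holds for $j=2$. After composing $f_t$ with a contractible
loop of compactly supported diffeomorphisms, we may assume that these points
are stationary. This changes neither $f_1$, nor~$b$, nor any winding number.
Now Proposition~\ref{prop:track} applies to $y=x_{j+1}$ in
$P=\R^2\setminus\{x_2,\ldots,x_j\}$.

If $j+1<d$, the track of $x_{j+1}$ is contractible in~$P$, so the strands
$x_2,\ldots,x_{j+1}$ again form a trivial braid. In the last step we find that
the track of $x_d$ is freely homotopic to the $(k-1)$-fold multiple of a small
circle about~$x_{d-1}$. Thus $b$ is conjugate to $\sigma_1^{2(k-1)}$, where
$\sigma_1$ is an Artin generator. Since $\Delta^2$ is central, the link $L$ is
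determined by $d$ and~$k$. By Theorem~\ref{thm:hs}, the link $L(d;k)$ in its
toric flow satisfies the same hypotheses.
\end{proof}

\section{The classification of positive sections}
\label{section:classification}
\subsection{A degree--genus inequality}
For sections with connected boundary there are no linking numbers to exploit.
Here we use the following theorem, proved in Section~\ref{section:ech}.

\begin{thm}
\label{thm:degree}
Let $K$ be a periodic orbit of genus $g\geq 2$ in a dynamically convex Reeb
flow on~$S^3$. Then there is an unknotted periodic orbit $\gamma$ with
\[ \lk(\gamma,K)\leq g.\]
Thus, $\gamma$ meets the positive section bounded by $K$ at most $g$ times,
and $K$ is a closed braid on at most $g$ strands.
\end{thm}

The knots $K_{2,5}$, $K_{3,4}$ and the $(2,5)$-cable of the trefoil have genus
$2$, $3$ and~$4$, and their bridge numbers are at least $2$, $3$ and~$4$,
respectively. So the bound cannot be lowered for these values of~$g$.

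\subsection{Existence and uniqueness}

\begin{thm}
\label{thm:main}
Let $g\geq 0$ and $d\geq 1$, and define $e$ by (\ref{eqn:excess}). Consider the
positive sections of genus $g$ with $d$ boundary components for all dynamically
convex Reeb flows on~$S^3$.
\begin{enumerate}
\item[(a)] Such sections exist if and only if $e\geq 0$.
\item[(b)] They form a single isotopy class if and only if $e\in\{0,1\}$ or
$(g,d)=(2,1)$.
\item[(c)] For $e=0$ this is the class of the positive $d$-section of the Hopf
flow. In the other cases of (b) it is the class of the fibre surface of
$L(d;2)$ if $d\geq 2$, and of $K_{2,2g+1}$ if $d=1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:hs} and Lemma~\ref{lem:excess}, these are statements about
links $L$ of periodic orbits, with $e$ given by~(\ref{eqn:formula}).

\vspace{1mm}

(i) \emph{Existence.} Formula (\ref{eqn:formula}) gives $e\geq 0$. Conversely,
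the excess $e$ is realised by $K_{2,2e+1}$ for $d=1$, and by $L(d;e+1)$ for
$d\geq 2$.

\vspace{1mm}

(ii) \emph{Uniqueness for $d\geq 2$.} If $e=0$, all components are unknots and
all linking numbers equal one. By Theorem~\ref{thm:link}, $L$ is isotopic to
$L(d;1)$, which bounds the $d$-section of the Hopf flow.

Let $e=1$. If some component were knotted, (\ref{eqn:formula}) would force all
other components to be unknots linking it once, contrary
to~(\ref{eqn:knotted}). So all components are unknots, one pair has linking
number two, and all other pairs have linking number one. For $d\geq 3$ we apply
Theorem~\ref{thm:link}. For $d=2$, the orbit $L_2$ is a closed $2$-braid with
axis~$L_1$, and $\wrt(L_2)=1$ by~(\ref{eqn:bennequin}). This determines~$L$.

\vspace{1mm}

(iii) \emph{Uniqueness for $d=1$.} Here $e=g$. For $g=0$ we have the unknot.
The fibred knots of genus one are the two trefoils and the figure-eight knot,
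and only the right-handed trefoil has a transverse representative with
$\slk=1$, see~\cite{eh}. For $g=2$, Theorem~\ref{thm:degree} and
(\ref{eqn:knotted}) show that $L$ is a closed $2$-braid about an unknotted
orbit. As $\slk(L)=3$, equation (\ref{eqn:bennequin}) gives $\wrt(L)=5$, so $L$
is isotopic to~$K_{2,5}$.

\vspace{1mm}

(iv) \emph{Non-uniqueness.} Let $e\geq 2$ and $(g,d)\neq(2,1)$. We give a link
of excess $e$ that is not isotopic to the one in~(i).

For $d\geq 3$, take the toric orbits $C_2$, $K_{1,e-1}$, $K_{1,2}$ and $d-3$
orbits $K_{1,1}$, in this order along~$\Gamma$. The first three have linking
numbers $e-1$, $2$, $2$, and all other pairs link once. The excess is~$e$, and
in contrast with $L(d;e+1)$ at least two linking numbers exceed one.

For $d=2$, take $C_1\cup K_{2,2e-1}$. The linking number is two, and one
component has genus $e-1>0$.

For $d=1$ and $g=3$, take $K_{3,4}$. For $d=1$ and $g\geq 4$, take the
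$(2,2g-3)$-cable of the trefoil from Section~\ref{subsubsection:cables}.
\end{proof}

\begin{rem}
\label{rem:open}
We do not list the isotopy classes in the range where uniqueness fails. Nor do
we know the optimal form of Theorem~\ref{thm:degree} for $g\geq 5$. The
degree--genus formula suggests a bound of order $\sqrt{g}$. The
$(p,2p+1)$-cable of the trefoil has genus $p^2$ and bridge number at
least~$2p$, so no bound smaller than $2\sqrt{g}$ can hold when $g\geq 4$ is a
square. Whether there is always an unknotted orbit with
$\lk(\gamma,K)\leq 2\sqrt{g}$ is left open here.
\end{rem}

\section{Embedded contact homology}
\label{section:ech}
This section contains the proof of Theorem~\ref{thm:degree}. We join $K$ to a
torus knot by a nodal symplectic surface, and we bound linking numbers by
intersecting this surface with curves through its nodes. These curves play the
role of the adjoint curves of a nodal plane curve.

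The surface is a variant of the symplectic hats of Etnyre and Golla~\cite{eg}.
The use of linking numbers as a filtration is due to Hutchings~\cite{hut16};
for torus knots see Nelson and Weiler~\cite{nw}. The extraction of an unknotted
orbit from the $U$-map follows Hryniewicz, Hutchings and Ramos~\cite{hhr}.

\subsection{Background}
Let $Y$ be a disjoint union of $3$-spheres $Y_j$ with a non-degenerate contact
form. The group $\ECH^A(Y)$ is the homology of a complex over $\Z/2$ generated
by orbit sets $\alpha$ of action less than~$A$. These are finite sets of
periodic orbits with multiplicities, where hyperbolic orbits have multiplicity
one. The empty set is a cycle. We need the following facts.

\vspace{1mm}

(E1) \cite{hut14} The complex is a subcomplex of the tensor product of the
complexes of the~$Y_j$. There are chain maps $U_j$ acting on the
$j^{\mathrm{th}}$ factor. The differential and the $U_j$ count holomorphic
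currents in $\R\times Y$ of ECH index $1$ and~$2$, respectively. Apart from
trivial cylinders, these consist of an embedded curve whose Fredholm index
equals the ECH index. A connected curve of genus $h$ with positive ends at
$\gamma_1,\ldots,\gamma_l$ and no negative ends has Fredholm index
\begin{equation}
\label{eqn:index}
2h-2+l+\sum_i\CZ(\gamma_i).
\end{equation}
A curve from a simple orbit $\gamma$ to $\emptyset$ has ECH index
$\slk(\gamma)+\CZ(\gamma)$.

\vspace{1mm}

(E2) \cite{hut11} For the standard contact structure on $S^3$, the number
\[ c_N=\inf\bigl\{A\co [\emptyset]\in U^N\bigl(\ECH^A\bigr)\bigr\}\]
depends continuously on the contact form and extends to degenerate forms. For
the boundary of the ellipsoid
$E(p,q)=\{\pi|z_1|^2/p+\pi|z_2|^2/q\leq 1\}$, the sequence $c_0,c_1,\ldots$
lists the numbers $ip+jq$, for integers $i,j\geq 0$, in increasing order with
repetitions.

\vspace{1mm}

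(E3) \cite[Theorem~1.9]{ht}, \cite[Theorem~2.3]{hut11} Let $W$ be a connected
exact symplectic cobordism with convex boundary $Y_+\cong S^3$ and concave
boundary~$Y_-$. There is a map $\ECH^A(Y_+)\rightarrow\ECH^A(Y_-)$ that sends
$[\emptyset]$ to $[\emptyset]$ and intertwines $U$ with each~$U_j$. Let $J$ be
any admissible almost complex structure on the completion of $W$ that is
generic on the ends. Then the map is induced by a chain map $\phi$ such that
$\alpha_-$ can occur in $\phi(\alpha_+)$ only if there is a broken
$J$-holomorphic current from $\alpha_+$ to~$\alpha_-$. The action does not
increase from one level of this current to the next lower one.

\vspace{1mm}

(E4) \cite{hwz95}, cf.\ \cite[Lemma~5.1]{hut16} Let $\theta(\gamma)$ be the
rotation number of an orbit $\gamma$ in its Seifert framing. Consider an end of
a holomorphic curve at the $m$-fold cover of $\gamma$ that is not contained in
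$\R\times\gamma$. Its slices far out are disjoint from~$\gamma$. Their linking
number with $\gamma$ is at most $m\theta(\gamma)$ at a positive end, and at
least $m\theta(\gamma)$ at a negative end.

\subsection{The cobordism}
Let $K$ and $g\geq 2$ be as in Theorem~\ref{thm:degree}, and let $\lambda$ be
the contact form. The knot $K$ is transversely isotopic to the closure of a
braid on $p\geq 2$ strands~\cite{ben}. After conjugation this braid has the
form $b\tau$, with $b$ pure and $\tau=\sigma_1\cdots\sigma_{p-1}$.

The central element $\Delta^2=\tau^p$ is the product of the standard generators
of the pure braid group, and each of these is conjugate to~$\sigma_1^2$. So for
large $r$ the braid $\Delta^{2r}b^{-1}$ is a product of a certain number
$\delta$ of conjugates of~$\sigma_1^2$. Put $q=rp+1$. Then
$\tau^q=(\Delta^{2r}b^{-1})\,b\tau$. Hence there is a regular homotopy through
transverse curves from $K$ to a regular orbit $T$ on $\partial E(p,q)$, with
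$\delta$ crossing changes from negative to positive. Each of them raises the
self-linking number by two. With $G=(p-1)(q-1)/2$ we have $\slk(T)=2G-1$, and
so
\[ \delta=G-g.\]

Parametrise the homotopy as $K_s(t)$, constant in $s$ outside a compact
interval of positive numbers. On its trace in $\R\times S^3$ the symplectic
form $\rmd(\rme^s\lambda)$ equals
\[ \rme^s\bigl(\lambda(\partial_tK_s)+
\rmd\lambda(\partial_sK_s,\partial_tK_s)\bigr)\,\rmd s\wedge\rmd t.\]
If we run the homotopy slowly, the trace is thus an immersed symplectic
cylinder with $\delta$ positive transverse double points. After multiplying
$\lambda$ by a small constant, we may assume that the non-constant part of the
trace lies between $Y_0=\{0\}\times S^3$ and the hypersurface $Y_+$ that
corresponds to $\partial E(p,q)$.

By a small isotopy we make the double points symplectically orthogonal
\cite[Lemma~2.3]{gom}, so that the surface is given by $z_1z_2=0$ in Darboux
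charts around them. Choose $g-2$ further points on the surface, and Darboux
charts in which it is given by $z_2=0$. Fix $\varepsilon>0$ with
\[ \varepsilon(2\delta+g-2)<1.\]
From each of these $\delta+g-2=G-2$ charts remove a small open ellipsoid
$E(a,a')$ with $a/a'\in(1-\varepsilon,1)$ irrational.

What remains of the region between $Y_0$ and $Y_+$ is a cobordism $W$ from
$Y_+$ to
\[ Y_-=Y_0\sqcup Y_1\sqcup\ldots\sqcup Y_{G-2}.\]
It is exact, since all boundary components are spheres. It contains a connected
embedded symplectic surface $S$, cylindrical near the boundary over links
$B_\pm\subset Y_\pm$ of Reeb orbits. Here $B_+=T$, and $B_-$ consists of $K$
and $2\delta+g-2$ axis orbits of the small ellipsoids.

Set $A=2G-3/2$. An integer $n$ has the form $ip+jq$ with $i,j\geq 0$ if and
only if $2G-1-n$ does not. So $G$ of the integers $0,\ldots,2G-2$ have this
form, and (E2) gives
\begin{equation}
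\label{eqn:spectrum}
c_{G-1}(Y_+)<A.
\end{equation}
Since $A<pq$, the only orbits on $Y_+$ of action less than $A$ are covers of
the two axes, and these are non-degenerate. Their linking number with $T$
equals their action.

Finally, we move $Y_0$ and $Y_+$ by $C^\infty$-small amounts, so that their
contact forms become non-degenerate while $K$ and $T$ remain Reeb orbits; see
\cite[Lemma~6.8]{hwz98} and \cite[Section~2]{hhr}. If the perturbation is small
enough, (\ref{eqn:spectrum}) persists. Moreover, every orbit set on $Y_+$ of
action less than $A$ still avoids $T$ and links it at most $2G-2$ times. By the
Arzel\`a--Ascoli theorem and the lower semicontinuity of the index, all orbits
on $Y_-$ of action less than $A$ have $\CZ\geq 3$. We choose $J$ as in (E3)
such that the completion of $S$ is holomorphic.

\subsection{The linking inequality}
For an orbit set $\alpha$ in $Y_\pm$, let $\ell(\alpha)$ be its total linking
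number with~$B_\pm$, computed in each sphere separately. For a component
$\gamma$ of $B_\pm$ we use the convention $\lk(\gamma,\gamma)=\theta(\gamma)$.

\begin{lem}
\label{lem:linking}
If $\alpha_+$ has action less than $A$ and $\alpha_-$ occurs in
$\phi(\alpha_+)$, then $\ell(\alpha_-)\leq 2G-2$.
\end{lem}

\begin{proof}
We have $\ell(\alpha_+)\leq 2G-2$. Since $\ell$ is additive, it suffices to
show that $\ell(\alpha)\geq\ell(\alpha')$ for each irreducible component $C$ of
the broken current in (E3), where $\alpha$ and $\alpha'$ are its positive and
negative asymptotics. Let $S'$ be the completion of $S$ or $\R\times B_\pm$,
according to the level of~$C$.

For a trivial cylinder we have equality. The curve $C$ is not the completion
of~$S$, because that has a positive end at~$T$, whose action exceeds~$A$. In
all other cases $C$ meets $S'$ in finitely many points, all of them positive.
Cut off $C$ far out on its ends. The intersection number equals the linking
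number of the upper boundaries of the two surfaces minus that of the lower
boundaries, as one sees by filling the lower spheres with balls. By (E4), this
difference is at most $\ell(\alpha)-\ell(\alpha')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By (\ref{eqn:spectrum}) there is a cycle $x$ on $Y_+$ of action less than $A$
with $U^{G-1}[x]=[\emptyset]$. By (E3),
\[ U_0U_1\cdots U_{G-2}\,[\phi(x)]=[\emptyset].\]
By (\ref{eqn:index}), a curve in $\R\times Y_-$ of action less than $A$ without
negative ends has index at least two. So $\emptyset$ does not occur in the
boundary of any chain, and it must occur in $U_0\cdots U_{G-2}\,\phi(x)$.
Consequently, $\phi(x)$ contains a generator
$\alpha_-=(\alpha_0,\ldots,\alpha_{G-2})$ such that $\emptyset$ occurs in
$U_j\alpha_j$ for every~$j$.

Each $\alpha_j$ is therefore the positive end of an index two curve without
negative ends. By (\ref{eqn:index}) this curve is a plane asymptotic to an
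orbit with $\CZ=3$. That orbit has rotation number less than two, so it is
simple. In particular, $\alpha_0$ is a single orbit with $\CZ(\alpha_0)=3$.
Since the ECH index of the plane is two, we have $\slk(\alpha_0)=-1$, and hence
$\alpha_0\neq K$.

For $j\geq 1$, the orbit $\alpha_j$ is an axis of a small ellipsoid. The two
axes link once, and their Seifert rotation numbers are $a/a'$ and $a'/a$. So
each of the $2\delta+g-2$ components of $B_-\setminus K$ contributes at least
$1-\varepsilon$ to $\ell(\alpha_-)$. Lemma~\ref{lem:linking} now yields
\[ \lk(\alpha_0,K)\leq 2G-2-(1-\varepsilon)(2\delta+g-2)
=g+\varepsilon(2\delta+g-2)<g+1.\]

It remains to remove the perturbation of~$\lambda$. As it tends to zero, a
subsequence of the orbits~$\alpha_0$, all of action less than~$A$, converges to
a possibly multiply covered orbit $\gamma$ of~$\lambda$ with
$\rot(\gamma)\leq 2$. By dynamical convexity, $\gamma$ is simple. So it is
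transversely isotopic to the nearby orbits~$\alpha_0$, and $\slk(\gamma)=-1$.
By Theorem~\ref{thm:hs}, $\gamma$ is unknotted. It is then distinct from~$K$,
and for $\alpha_0$ close to $\gamma$ we have
$\lk(\gamma,K)=\lk(\alpha_0,K)\leq g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abhs}
A.~Abbondandolo, B.~Bramham, U.~L.~Hryniewicz and P.~A.~S.~Salom\~ao,
Systolic ratio, index of closed orbits and convexity for tight contact forms
on the three-sphere, \emph{Compos. Math.} \textbf{154} (2018).

\bibitem{ag}
B.~Albach and H.~Geiges, Surfaces of section for Seifert fibrations,
arXiv:2102.08142.

\bibitem{agz}
P.~Albers, H.~Geiges and K.~Zehmisch, A symplectic dynamics proof of the
degree--genus formula, arXiv:1905.03054.

\bibitem{ben}
D.~Bennequin, Entrelacements et \'equations de Pfaff, \emph{Ast\'erisque}
\textbf{107--108} (1983).

\bibitem{cm}
A.~Chor and M.~Meiwes, Hofer's geometry and topological entropy,
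\emph{Compos. Math.} \textbf{159} (2023).

\bibitem{en}
D.~Eisenbud and W.~Neumann, \emph{Three-Dimensional Link Theory and Invariants
of Plane Curve Singularities}, Ann. of Math. Stud. \textbf{110}, Princeton
University Press (1985).

\bibitem{eli}
Ya.~Eliashberg, Contact $3$-manifolds twenty years since J.~Martinet's work,
\emph{Ann. Inst. Fourier} \textbf{42} (1992).

\bibitem{eg}
J.~B.~Etnyre and M.~Golla, Symplectic hats, \emph{J. Topol.} \textbf{15}
(2022).

\bibitem{eh}
J.~B.~Etnyre and K.~Honda, Knots and contact geometry I: torus knots and the
figure eight knot, \emph{J. Symplectic Geom.} \textbf{1} (2001).

\bibitem{evhm}
J.~B.~Etnyre and J.~Van Horn-Morris, Fibered transverse links and the
Bennequin bound, arXiv:0803.0758.

\bibitem{gom}
R.~E.~Gompf, A new construction of symplectic manifolds,
\emph{Ann. of Math.} \textbf{142} (1995).

\bibitem{ghr}
J.~Gutt, M.~Hutchings and V.~G.~B.~Ramos, Examples around the strong Viterbo
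conjecture, \emph{J. Fixed Point Theory Appl.} \textbf{24} (2022).

\bibitem{hwz95}
H.~Hofer, K.~Wysocki and E.~Zehnder, Properties of pseudo-holomorphic curves
in symplectisations II, \emph{Geom. Funct. Anal.} \textbf{5} (1995).

\bibitem{hwz98}
H.~Hofer, K.~Wysocki and E.~Zehnder, The dynamics on three-dimensional
strictly convex energy surfaces, \emph{Ann. of Math.} \textbf{148} (1998).

\bibitem{hwz99}
H.~Hofer, K.~Wysocki and E.~Zehnder, A characterization of the tight
$3$-sphere II, \emph{Comm. Pure Appl. Math.} \textbf{52} (1999).

\bibitem{hry}
U.~L.~Hryniewicz, Systems of global surfaces of section for dynamically convex
Reeb flows on the $3$-sphere, \emph{J. Symplectic Geom.} \textbf{12} (2014).

\bibitem{hhr}
U.~L.~Hryniewicz, M.~Hutchings and V.~G.~B.~Ramos, Hopf orbits and the first
ECH capacity, arXiv:2312.11830.

\bibitem{hs}
U.~L.~Hryniewicz and P.~A.~S.~Salom\~ao, Right-handedness on strictly convex
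energy levels and a conjecture of Ghys, arXiv:2612.41346.

\bibitem{hss22}
U.~L.~Hryniewicz, P.~A.~S.~Salom\~ao and R.~Siefring, Global surfaces of
section with positive genus for dynamically convex Reeb flows,
arXiv:2012.12055.

\bibitem{hss25}
U.~L.~Hryniewicz, P.~A.~S.~Salom\~ao and R.~Siefring, On the knot types of
periodic Reeb orbits of dynamically convex contact forms, arXiv:2512.08190.

\bibitem{hut11}
M.~Hutchings, Quantitative embedded contact homology,
\emph{J. Differential Geom.} \textbf{88} (2011).

\bibitem{hut14}
M.~Hutchings, Lecture notes on embedded contact homology, in: \emph{Contact
and Symplectic Topology}, Bolyai Soc. Math. Stud. \textbf{26} (2014).

\bibitem{hut16}
M.~Hutchings, Mean action and the Calabi invariant, \emph{J. Mod. Dyn.}
\textbf{10} (2016).

\bibitem{ht}
M.~Hutchings and C.~H.~Taubes, Proof of the Arnold chord conjecture in three
dimensions, II, \emph{Geom. Topol.} \textbf{17} (2013).

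\bibitem{lct}
P.~Le Calvez and F.~Tal, Topological horseshoes for surface homeomorphisms,
\emph{Duke Math. J.} \textbf{171} (2022).

\bibitem{nw}
J.~Nelson and M.~Weiler, Torus knotted Reeb dynamics and the Calabi invariant,
arXiv:2310.18307.

\bibitem{sch53}
H.~Schubert, Knoten und Vollringe, \emph{Acta Math.} \textbf{90} (1953).

\bibitem{sch54}
H.~Schubert, \"Uber eine numerische Knoteninvariante, \emph{Math. Z.}
\textbf{61} (1954).

\end{thebibliography}

\end{document}
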